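\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The Erd\H{o}s--Fuchs exponent in real quadratic fields]{The Erd\H{o}s--Fuchs exponent in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a real quadratic field and let $c>0$. We construct a set $A$ of totally positive integers of $K$ for which the number of pairs $(a,b)\in A^2$ with $a+b$ in the box $(0,x_1]\times(0,x_2]$ is
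\[
 cx_1x_2+O\big((x_1x_2)^{1/4+\varepsilon}\big),
\]
whatever the shape of the box. Hence the exponent in Schaal's 1977 version of the Erd\H{o}s--Fuchs theorem is best possible. We also show that in a totally real field of degree $d$ the error is never $o(X^{1/4}(\log X)^{(d-1)/2})$, where $X$ is the volume of the box.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real field of degree $d$, and identify $a\in K$ with the vector $(a_1,\ldots,a_d)$ of its conjugates. Let $\OK^+$ be the set of totally positive integers of $K$. For $A\subseteq\OK^+$ and $x\in(0,\infty)^d$, put
\[
 R_A(x)=\#\{(a,b)\in A\times A:\ a_l+b_l\le x_l\ \text{ for }1\le l\le d\}
\]
and $X=x_1\cdots x_d$.

For $K=\mathbb Q$ and $c>0$, the theorem of Erd\H{o}s and Fuchs \cite{EF}, as sharpened by Jurkat (unpublished) and by Montgomery and Vaughan \cite{MV}, says that no set satisfies
\begin{equation}\label{eq:EF}
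 R_A(x)=cX+o(X^{1/4}).
\end{equation}
Ruzsa \cite{Ru} showed that the exponent is correct by finding a set with error $O(X^{1/4}\log X)$. Yang and Zhao \cite{YZ} lowered this to $O(X^{1/4}\sqrt{\log X})$.

In 1977 Schaal \cite{S77} carried the Erd\H{o}s--Fuchs theorem, with the exponent $1/4$, over to real quadratic fields. As far as we know, it has remained open whether this exponent is sharp there. The natural candidate is the set of squares, but it leads to the circle problem in $K$ (see \cite{S62}), for which the exponent $1/4$ has not been reached. Our main result answers the question.

\begin{theorem}\label{thm:upper}
Let $K$ be a real quadratic field and let $c>0$. There are a set $A\subseteq\OK^+$ and a constant $C$ such that
\begin{equation}\label{eq:main}
 R_A(x)=cX+O\Big(X^{1/4}\exp\big(C\sqrt{\log X}\,\log\log X\big)\Big)
\end{equation}
for all $x\in(0,\infty)^2$ with $X\ge16$.
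\end{theorem}

The factor after $X^{1/4}$ cannot be replaced by a constant. This follows from our second result, which holds in every degree and is \eqref{eq:EF} when $d=1$.

\begin{theorem}\label{thm:lower}
Let $K$ be totally real of degree $d$. For every $A\subseteq\OK^+$ and every $c>0$,
\[
 \limsup_{X\to\infty}\frac{|R_A(x)-cX|}{X^{1/4}(\log X)^{(d-1)/2}}>0.
\]
\end{theorem}

As in \cite{Ru}, the set in Theorem \ref{thm:upper} is a random discretization of a measure whose convolution square is uniform. We couple the random points in pairs, so that their main contributions cancel in a bounded differences estimate. Yang and Zhao \cite{YZ} used such a coupling on the line. Here each point is paired once for every shape of dyadic rectangle. The result is a random dyadic net, of the kind studied in \cite{AW,Ow}.

A further difficulty has no counterpart over $\mathbb Q$. There are infinitely many integers of small norm, they lie along the axes, and misplacing one of them can change $R_A(x)$ by about $X^{1/2}$. We make the integers of larger norm compensate for these errors (see Section \ref{sec:corr}).

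The proof of Theorem \ref{thm:lower} combines the differentiation and positivity argument of \cite{MV} with Roth's summation over dyadic shapes \cite{Ro}. We do not determine the exact order of the least error for $d=2$, and we prove no converse for $d\ge3$. For sums of more than two rational integers, see Dai and Pan \cite{DP} and Yan \cite{Ya}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:upper}, $K$ is a real quadratic field of discriminant $D$, and implied constants depend only on $K$ and $c$. We let $m_0$ be a perfect square that is sufficiently large in terms of $K$ and $c$.

We need the Azuma--Hoeffding inequality in the following form (see \cite{McD}).

\begin{lemma}\label{lem:azuma}
Let $Z_0,\ldots,Z_r$ be a martingale with $|Z_l-Z_{l-1}|\le c_l$, where $c_l$ is known at time $l-1$. If $\sum c_l^2\le\Sigma$ always, then
\[
 \Prob\big(|Z_r-Z_0|>t\sqrt{2\Sigma}\big)\le2e^{-t^2}\qquad(t>0).
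\]
\end{lemma}

In particular, the lemma applies to a function of independent variables when changing the $l$th variable changes the function by at most $c_l$.

The ring $\OK$ is a lattice of covolume $\sqrt D$ in $\R^2$. Its nonzero vectors satisfy $|a_1a_2|\ge1$, and those of the dual lattice satisfy $|a_1a_2|\ge1/D$. The next lemma is the planar case of \cite[Theorem 1.1]{Sk}. All rectangles below have sides parallel to the axes.

\begin{lemma}\label{lem:lattice}
Every rectangle $Q$ contains $\area(Q)/\sqrt D+O(\log(2+\area(Q)))$ points of $\OK$.
\end{lemma}

For a signed measure $e$, write $e(g)=\int g\,de$. Let $|e|$ be its total variation, and let $\|e\|$ be the supremum of $|e(Q)|$ over all intervals (on the line) or all rectangles (in the plane).

A Markov operator $T$ acting on measures on an interval is \emph{monotone} if its adjoint $T^*$ preserves nonincreasing functions. Products of monotone operators are monotone. A \emph{monotone form} is a bilinear form
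\[
 \cH(e,e')=\iint H_1(a_1,b_1)H_2(a_2,b_2)\,de(a)\,de'(b),
\]
where the Borel functions $H_1,H_2$ take values in $[0,1]$ and are nonincreasing in each variable. A nonincreasing function with values in $[0,1]$ is an average of indicators of intervals. Therefore
\begin{equation}\label{eq:mono}
 \|Te\|\le2\|e\|,\qquad |\cH(e,e')|\le\min\big(|e|\,\|e'\|,\ \|e\|\,|e'|\big).
\end{equation}

Put $\tau=\pi/(4\sqrt c)$ and $S_j=[\tau4^j,\tau4^{j+1})$ for $j\in\mathbb Z$. The restriction of $dt/(2\sqrt{\tau t})$ to $S_j$ is $2^j\sigma_j$, where $\sigma_j$ is a probability measure. We call $S_j\times S_k$ a \emph{block} of \emph{level} $m=j+k$. For $m\ge m_0$, its \emph{stage} is $i=\lfloor\sqrt m\rfloor$, and we set
\[
 L=L_m=(i!)^2,\qquad N=N_m=\lceil2^m/L\rceil.
\]

At level $m$ we divide each interval $S=S_j$ into $N$ equal half-open \emph{cells}, of length $h=|S|/N$. All cells except the first and the last are \emph{inner}. Let $V$ be the Markov operator for which $V\delta_s$ is uniform on the inner cell containing $s$, or on the adjacent inner cell if $s$ lies in an outer one.

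Let $\theta$ be the probability density proportional to $\exp(-1/(1-t^2))$ on $(-1,1)$, and put $\theta_h(t)=\theta(t/h)/h$. We define
\[
 Pe=P_me=\theta_h*Ve.
\]
This is a monotone operator on measures on $S$. It moves mass by at most $3h$, and $P^*\gamma$ is constant on cells for every $\gamma$.

For a function $\gamma$ on $S$, put
\[
 \|\gamma\|_m^2=\sum_I\sup_I|\gamma|^2,\qquad
 [\gamma]_m^2=\sum_I\Big(\sup_I|\gamma|+\Var_I\gamma\Big)^2,
\]
where $I$ runs over the cells and $\Var$ denotes variation. For a continuous monotone function $f$ on $S$, let $\omega(f)$ be the least $\omega\ge\sup|f|$ with the following property: for each $r\le2^{m+1}$, the division of $S$ into $r$ equal intervals $J$ satisfies
\[
 \sum_J(\osc_Jf)^2\le\omega^2/r.
\]

\begin{lemma}\label{lem:P}
With $\sigma=\sigma_j$, one has
\begin{equation}\label{eq:Psigma}
 |P\sigma-\sigma|\ll N^{-1},\qquad (P\sigma-\sigma)(f)\ll N^{-3/2}\omega(f).
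\end{equation}
Moreover, for $m_0\le m'\le m$,
\begin{equation}\label{eq:norms}
 \|\gamma\|_{m'}\ll\sqrt m\,\|\gamma\|_m,\qquad [P_m^*\gamma]_m\ll\|\gamma\|_m.
\end{equation}
\end{lemma}

\begin{proof}
The density of $\sigma$ is $O(|S|^{-1})$ and has derivative $O(|S|^{-2})$. This gives the first bound.

At distance more than $2h$ from the ends of $S$, the distribution function of $V\sigma$ is the linear interpolant of that of $\sigma$. Since $\theta$ is even, the distribution function of $P\sigma-\sigma$ is $O(N^{-2})$ outside the three cells at each end. On these cells it is $O(N^{-1})$, and $f$ oscillates there by $O(\omega(f)N^{-1/2})$. Integration by parts gives the second bound.

The quantity $2^m/L_m$ doubles at each level within a stage. It is multiplied by $2/i^2$ on entering stage $i$, and then grows by $4^i$ during that stage. Hence $N_{m'}\ll mN_m$, so a cell of level $m$ meets $O(m)$ cells of level $m'$. This proves the third bound. The last holds because $P$ moves mass by at most $3h$.
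\end{proof}

Now fix a block $S_j\times S_k$ of level $m\ge m_0$, with cell lengths $h_1,h_2$. Its area is $\asymp4^m$, and $h_1h_2\asymp L^2$. Let $b$ be a point whose coordinates lie in inner cells. Its \emph{window} is the rectangle $|a_1-b_1|<h_1$, $|a_2-b_2|<h_2$, which is contained in the block.

Put $\kappa(a)=\theta_{h_1}(a_1)\theta_{h_2}(a_2)$ and let $\cC$ be convolution with $\kappa$. The \emph{rounding operator} $\cR$ is defined by
\[
 \cR\delta_b=\frac{\sqrt D}{Z(b)}\sum_{a\in\OK}\kappa(a-b)\delta_a,\qquad
 Z(b)=\sqrt D\sum_{a\in\OK}\kappa(a-b).
\]

\begin{lemma}\label{lem:round}
Let $\alpha$ be a probability measure with density $p_1(b_1)p_2(b_2)$, where $p_1,p_2$ are probability densities that vanish off the inner cells. Then every atom of $\cR\alpha$ has mass $O(\sup p_1\sup p_2)$, and
\[
 \|(\cR-\cC)\alpha\|\ll m\Var_{\R}(p_1)\Var_{\R}(p_2).
\]
\end{lemma}

\begin{proof}
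Multiply the coordinates of the dual lattice by $h_1$ and $h_2$. Every nonzero vector of the resulting lattice has length $\gg L$. The Fourier transform of $\theta$ is $O(\exp(-c'|t|^{1/2}))$ for some $c'>0$. Since $\sqrt L=i!$, Poisson summation gives $Z(b)=1+O(4^{-m})$.

Hence $\cR\alpha$ gives $a\in\OK$ the mass
\[
 (1+O(4^{-m}))\sqrt D\,\tilde p_1(a_1)\tilde p_2(a_2),\qquad \tilde p_l=\theta_{h_l}*p_l,
\]
while $\cC\alpha$ has density $\tilde p_1\tilde p_2$. Write $\tilde p_l(t)=\int\ind_{\{s\le t\}}\,d\tilde p_l(s)$ and apply Lemma \ref{lem:lattice} to rectangles inside the block. The result follows, because $\Var\tilde p_l\le\Var p_l$ and $\Var(p_1)\Var(p_2)\gg4^{-m}$.
\end{proof}

We next define the random points. Let $n=2^q$ with $q=m\pm1$, so that $n/N\asymp L$. A probability measure on a side $S$ of the block is \emph{regular} if it vanishes on the outer cells and has density between $1/(2|S|)$ and $4/|S|$ on the inner ones. Let
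\[
 \rho=n\,\rho_1\otimes\rho_2
\]
with $\rho_1,\rho_2$ regular, and let $F_1,F_2$ be their quantile functions. Each $F_l$ has slope between $|S|/4$ and $2|S|$, where $S$ is the corresponding side.

For each label $0\le s<n$, choose $u_s$ uniformly in $[s/n,(s+1)/n)$. The first $q$ binary digits of $v_s\in[0,1)$ are chosen in $q$ steps. At step $\ell$, divide the labels into \emph{groups} of $2^\ell$ consecutive labels. By induction, each word of length $\ell-1$ has been given to exactly two labels of each group, one in each half. A fair coin, indexed by the group and the word, decides the next digit of the smaller label. The other label receives the opposite digit. After step $\ell$, each word of length $\ell$ occurs once in each group.

The remaining digits of $v_s$ are fair. All coins, remaining digits and $u_s$ are independent. Put $b_s=(F_1(u_s),F_2(v_s))$. Given the $b_s$, choose independent points $a_s$ with laws $\cR\delta_{b_s}$. We write
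\[
 \mu=\sum_s\delta_{a_s},\qquad z=\mu-\cR\rho.
\]
Each $v_s$ is uniform and independent of $u_s$, so $\E z=0$.

Every dyadic rectangle of area $1/n$ in $[0,1)^2$ contains exactly one point $(u_s,v_s)$. A decomposition into such rectangles gives $\|\sum\delta_{b_s}-\rho\|\ll q\ll L$. A vertical strip of width $2h_1$, or a horizontal strip of height $2h_2$, contains $O(L)$ of the $b_s$ and has $\rho$-measure $O(L)$. Thus, whenever each $a_s$ lies in the window of $b_s$,
\begin{equation}\label{eq:disc}
 \|\mu-\rho\|+\|\cR\rho-\rho\|+\|\cC\rho-\rho\|\ll L.
\end{equation}

The following computation is a relative of Owen's variance formula \cite{Ow}.

\begin{lemma}\label{lem:mean}
For every monotone form, $\E\,\cH(z,z)\ll mL$.
\end{lemma}

\begin{proof}
Let $\Delta_r$ be the uniform probability measure on the pairs in $[0,1)^2$ that lie in a common dyadic interval of length $2^{-r}$. Let $\Delta_\infty$ be the uniform measure on the diagonal.

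Suppose that $s\ne s'$ first belong to a common group at step $\ell$. Their digits come from different coins, except that the $\ell$th digits are opposite when the first $\ell-1$ agree. So $(v_s,v_{s'})$ has the law
\begin{equation}\label{eq:pair}
 \Delta_0-2^{1-\ell}(\Delta_\ell-\Delta_{\ell-1})\le2\Delta_0.
\end{equation}
The laws of $(u_s,u_{s'})$ for these ordered pairs add up to $n2^{\ell-1}(2\Delta_{q-\ell}-\Delta_{q-\ell+1})$. Hence the covariance measure of $\sum\delta_{(u_s,v_s)}$ is $n$ times
\begin{equation}\label{eq:cov}
 \Delta_\infty\otimes\Delta_\infty-\Delta_q\otimes\Delta_0
 -\sum_{\ell=1}^q(2\Delta_{q-\ell}-\Delta_{q-\ell+1})\otimes(\Delta_\ell-\Delta_{\ell-1}).
\end{equation}

Put $k_l(u,u')=H_l(F_l(u),F_l(u'))$. Here we extend $F_l$ to $\R$ with slope $|S|$, and extend $H_l$ monotonically. Let $\delta=4/N$. Rounding changes the value of $H_l$ by at most
\[
 o_l(u,u')=k_l(u-\delta,u'-\delta)-k_l(u+\delta,u'+\delta).
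\]
By monotonicity $\int o_l(u,u+t)\,du\le2\delta$ for each $t$. So $\Delta_r(o_l)\le4\delta$ for all $r\le\infty$. It follows that $\E\,\cH(z,z)$ is $n$ times the integral of $k_1\otimes k_2$ against \eqref{eq:cov}, up to an error $O(nq\delta)=O(mL)$.

Put $t_l(r)=\Delta_r(k_l)$. The oscillations of $k_l$ on the dyadic squares of side $2^{-r}$ along the diagonal have sum at most $1$. Hence $|t_l(r)-t_l(\infty)|\le2^{-r}$. In the integral against \eqref{eq:cov}, replace each $t_1(r)$ by $t_1(\infty)$. The error is
\[
 \ll2^{-q}+\sum_{\ell=1}^q2^{\ell-q}2^{-\ell}\ll q/n.
\]
What remains telescopes to $t_1(\infty)(t_2(\infty)-t_2(q))=O(1/n)$.
\end{proof}

\section{Bounded differences estimates}

We keep the block and the measure $\rho$ fixed.

\begin{lemma}\label{lem:linear}
Let $g$ be a bounded Borel function on the block. Let $f_1,f_2$ be continuous and monotone, and let $G_1,G_2\ge0$ be constant on cells. Suppose that
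\[
 |g(a)-f_1(b_1)f_2(b_2)|\le G_1(b_1)+G_2(b_2)
\]
for all $a,b$ in the block with $|a_l-b_l|\le2h_l$ for $l=1,2$. Put
\[
 \Sigma=m\big(L\|G_1\|_m^2+L\|G_2\|_m^2+\omega(f_1)^2\omega(f_2)^2/n\big).
\]
Then $z(g)\ll t\sqrt\Sigma$ with probability at least $1-2e^{-t^2}$. Moving one point $a_s$ inside the window of $b_s$ changes $z(g)$ by $O(\sqrt\Sigma)$.
\end{lemma}

\begin{proof}
Reveal the coins one at a time, in the order of the steps. At every moment, $v_s$ is conditionally uniform on the dyadic interval given by its known digits.

Consider a coin of step $\ell$. The labels $s,s'$ that it concerns are known before it is tossed. Let $I$ be the interval of length $2^{\ell-q}$ occupied by their group, and let $J=J_0\cup J_1$ be the interval of length $2^{1-\ell}$ given by their common word. Write $\bar g(s,J_0)$ for the mean of $g(a_s)$ when $v_s$ is uniform on $J_0$, and similarly in the other cases. The martingale increment is
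\[
 \pm\tfrac12\big(\bar g(s,J_0)-\bar g(s,J_1)-\bar g(s',J_0)+\bar g(s',J_1)\big).
\]
As this is a mixed difference, it is
\[
 \ll\osc_I(f_1\circ F_1)\osc_J(f_2\circ F_2)+\bar G_1(s)+\bar G_1(s')+\bar G_2(J).
\]
Here $\bar G_1(s)$ is the mean of $G_1\circ F_1$ on $[s/n,(s+1)/n)$, and $\bar G_2(J)$ is the mean of $G_2\circ F_2$ on $J$.

In one step, each label and each pair $(I,J)$ occurs once. By the bounds on the slopes of $F_l$, the squares of the first terms have sum $O(\omega(f_1)^2\omega(f_2)^2|I||J|)$, and $|I||J|=2/n$. By the Cauchy--Schwarz inequality, the squares of the other terms have sum
\[
 \ll n\rho_1(G_1^2)+n\rho_2(G_2^2)\ll L\|G_1\|_m^2+L\|G_2\|_m^2.
\]

Once all coins are known, the $a_s$ are independent, and we reveal them in turn. Each $b_s$ is now confined to a rectangle with sides at most $h_1,h_2$. Let $b^*$ be the centre of this rectangle. Then $g(a_s)$ lies within $G_1(b_1^*)+G_2(b_2^*)$ of a constant. Each cell contains the relevant coordinate of $O(L)$ of these centres. So these increments also contribute $O(L\|G_1\|_m^2+L\|G_2\|_m^2)$.

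Lemma \ref{lem:azuma} now gives the first assertion. The second follows from $\sup G_l\le\|G_l\|_m$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $\cH$ be a monotone form and let $t\ge1$. Then $\cH(z,z)\ll tL\sqrt{mn}$ with probability at least $1-2e^{-t^2}$. Moving one point inside its window changes $\cH(z,z)$ by $O(L)$.
\end{lemma}

\begin{proof}
The points are functions of $qn/2$ coins and of $n$ further independent variables. The variable attached to the label $s$ determines $u_s$, the remaining digits of $v_s$, and the rounding of $b_s$. Changing it moves one point.

If a coin is changed, its two labels exchange their words. These labels lie in the same half of every later group. So they also exchange all their later digits up to the $q$th, and no other label is affected.

Thus each variable moves at most two points. By \eqref{eq:mono} and \eqref{eq:disc}, this changes $\cH(z,z)$ by $O(L)$. We conclude by Lemmas \ref{lem:azuma} and \ref{lem:mean}.
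\end{proof}

A \emph{test of height} $M$ is one of the following inequalities, with a fixed, sufficiently large implied constant:
\begin{align}
 z(g)&\ll M\sqrt{mn}\,\sup|g|,\label{eq:t1}\\
 z(\gamma)&\ll M\sqrt{mL}\,\|\gamma\|_m,\label{eq:t2}\\
 z(f_1\otimes f_2)&\ll ML\sqrt{m/n}\ \omega(f_1)\omega(f_2),\label{eq:t3}\\
 \cH(z,z)&\ll ML\sqrt{mn}.\label{eq:t4}
\end{align}
Here $g$ is a bounded Borel function, and $\gamma$ is a bounded Borel function of one coordinate. The functions $f_1,f_2$ are continuous and monotone, and $\cH$ is a monotone form.

\begin{proposition}\label{prop:choice}
Suppose that $2^{O(M)}$ tests of height $M$ are given for each $M\ge m$. Let $A'$ be empty, or a set of $n$ points of the block obtained from an earlier use of this proposition. Then there is a set of $n$ points of $\OK\setminus A'$ in the block whose counting measure $\mu$ satisfies \eqref{eq:disc} and all the tests.
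\end{proposition}

\begin{proof}
The first three kinds of test come from Lemma \ref{lem:linear}. For \eqref{eq:t1}, take $f_1=f_2=G_2=0$ and $G_1=\sup|g|$. For \eqref{eq:t2}, take $f_1=f_2=0$, and let the relevant $G_l$ be the supremum of $|\gamma|$ over the cells within two cells of the given one. For \eqref{eq:t3}, let $G_1$ be $\omega(f_2)$ times the oscillation of $f_1$ over those cells, and define $G_2$ likewise. Then $\|G_l\|_m^2\ll\omega(f_1)^2\omega(f_2)^2/N$. The fourth kind comes from Lemma \ref{lem:quad}.

Take $t=M$. The probability that some test fails is at most
\[
 \sum_{M\ge m_0}2^{O(M)}e^{-M^2}<\tfrac14.
\]

By Lemma \ref{lem:round}, the atoms of $\cR\rho$ have mass $O(1/n)$. So the expected number of $s$ with $a_s\in A'$ is $O(1)$. By \eqref{eq:pair}, the expected number of pairs $s\ne s'$ with $a_s=a_{s'}$ is also $O(1)$. Hence some realization passes all the tests and has $O(1)$ such coincidences.

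A window contains $\gg L^2$ points of $\OK$, by Lemma \ref{lem:lattice}, and only $O(L)$ of them are occupied. We remove the coincidences by moving $O(1)$ points inside their windows. By the last assertions of the two lemmas, this affects only the constants in the tests.
\end{proof}

\section{Correction of the marginals}\label{sec:corr}

A \emph{packet} is a triple $B=(j,k,\iota)$ with $\iota\in\{1,2\}$, whose level $m=j+k$ is $m_0$ or at least $m_0+2$. It lies in the block $S_j\times S_k$, in \emph{column} $j$ and \emph{row} $k$, and it has \emph{type} $\iota$. Put
\[
 n_B=\begin{cases}2^{m+1},&m=m_0,\\ 2^{m-1},&m\ge m_0+2.\end{cases}
\]
A packet is \emph{active} if its level is a perfect square.

We treat the levels in increasing order, and the packets of each level according to a fixed enumeration. For each $B$, Proposition \ref{prop:choice} will supply $n_B$ points with counting measure $\mu_B$. Put
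\[
 y_B=\mu_B-n_B\,\sigma_j\otimes\sigma_k.
\]
This measure has total mass zero.

We give the formulas for type $1$. For type $2$, exchange the two coordinates, so that columns become rows. If $B$ is active, let $U_B$ be the first marginal of the sum of $y_{B'}$ over all packets $B'$, of both types, that lie in column $j$ and have smaller level. If $B$ is not active, let $U_B=0$. We apply Proposition \ref{prop:choice} to
\begin{equation}\label{eq:target}
 \rho_B=V(n_B\sigma_j-U_B)\otimes V\sigma_k.
\end{equation}
Define
\[
 z_B=\mu_B-\cR\rho_B,\quad \beta_B=(\cR-\cC)\rho_B,\quad
 d_B=n_B(P\sigma_j\otimes P\sigma_k-\sigma_j\otimes\sigma_k),
\]
and $e_B=z_B+\beta_B+d_B$. These measures have total mass zero, and
\begin{equation}\label{eq:y}
 y_B=e_B-PU_B\otimes P\sigma_k.
\end{equation}
From \eqref{eq:Psigma} and \eqref{eq:disc} we have
\begin{equation}\label{eq:crude}
 |d_B|+\|z_B\|+\|e_B\|\ll L,\qquad |z_B|+|e_B|\ll n_B.
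\end{equation}

Fix a column $j$. Let $U_i=U_{(j,i^2-j,1)}$, and let $s_i$ be the first marginal of the sum of $e_B$ over the packets of stage $i$ in this column. For a packet of type $2$, the last term in \eqref{eq:y} has zero first marginal. Hence
\begin{equation}\label{eq:rec}
 U_{i+1}=(1-P_{i^2})U_i+s_i,\qquad U_{\sqrt{m_0}}=0,
\end{equation}
and therefore
\begin{equation}\label{eq:U}
 U_i=\sum_{\sqrt{m_0}\le r<i}(1-P_{(i-1)^2})\cdots(1-P_{(r+1)^2})\,s_r.
\end{equation}

\begin{lemma}\label{lem:regular}
Each measure \eqref{eq:target} is $n_B$ times a product of regular measures.
\end{lemma}

\begin{proof}
Assume this for the earlier packets, so that they satisfy \eqref{eq:crude}. A column contains $O(r)$ packets of stage $r$. Expanding \eqref{eq:U} and using \eqref{eq:mono}, we get
\[
 \|U_i\|\ll\sum_{r<i}2^{i-r}r\,(r!)^2\ll(i!)^2/i.
\]
Since $m_0$ is large, $\|U_B\|\le n_B/(4N)$. On the inner cells, the density of $V\sigma_j$ lies between $3/(4|S_j|)$ and $3/|S_j|$. As $U_B$ has total mass zero, the lemma follows.
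\end{proof}

Let $\beta_B^0=n_B(\cR-\cC)(V\sigma_j\otimes V\sigma_k)$. For a bounded function $g$ on the block, put
\[
 g^\sharp(s)=\big((\cR-\cC)(V\delta_s\otimes V\sigma_k)\big)(g).
\]
The function $g^\sharp$ is constant on cells, and
\begin{equation}\label{eq:sharp}
 \beta_B(g)=\beta_B^0(g)-U_B(g^\sharp).
\end{equation}
The densities of $V\sigma_j$ and $V\delta_s$ have variation $O(1/|S_j|)$ and $O(N/|S_j|)$. So Lemma \ref{lem:round} gives, for every rectangle $Q$,
\begin{equation}\label{eq:beta0}
 \|\beta_B^0\|\ll m/n_B,\qquad [\ind_Q^\sharp]_m\ll mN^{3/2}4^{-m}\ll mn_B^{-1/2}.
\end{equation}

For a parameter $M\ge m_0$, we write $u\lesssim v$ if
\[
 |u|\le\exp\big(O(\sqrt M\log M)\big)\,v.
\]
Thus $L_m\lesssim1$ for $m\le M$.

\begin{lemma}\label{lem:expand}
Let $B=(j,k,\iota)$ and $j+k\le m\le M$. Let $\gamma$ be a function on a side of the block of $B$. Then
\[
 e_B(\gamma)=\sum_{(B',\gamma')}z_{B'}(\gamma')+\mathcal E,\qquad \mathcal E\lesssim[\gamma]_m,
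\]
where the number of terms is $\lesssim1$. Each $B'=(j',k',\iota')$ has $j'\le j$ and $k'\le k$. Each $\gamma'$ is a function of one coordinate with $\|\gamma'\|_{j'+k'}\lesssim[\gamma]_m$. The pairs $(B',\gamma')$ do not depend on the points chosen for any packet.

The same holds for $U_B(\gamma)$, if $\gamma$ is defined on the side carrying $U_B$.
\end{lemma}

\begin{proof}
We may assume that $[\gamma]_m=1$ and $\iota=1$. Put $m'=j+k$. By \eqref{eq:norms}, $\|\gamma\|_{m'}\ll\sqrt M$. By \eqref{eq:sharp},
\begin{equation}\label{eq:step}
 e_B(\gamma)=z_B(\gamma)+d_B(\gamma)+\beta_B^0(\gamma)-U_B(\gamma^\sharp).
\end{equation}
Here $d_B(\gamma)\ll L_{m'}$.

For a cell $I$ of level $m$, let $w_I$ be the supremum of the absolute values that the relevant marginal of $\beta_B^0$ takes on subintervals of $I$. Then $\sum w_I\le2n_B$, and $w_I\ll M/n_B$ by \eqref{eq:beta0}. Integration by parts on each cell and the Cauchy--Schwarz inequality give
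\[
 \beta_B^0(\gamma)\ll\Big(\sum_Iw_I^2\Big)^{1/2}\ll\sqrt M.
\]

Next we bound $\gamma^\sharp$, using the cells of level $m'$. If $\gamma$ depends on the first coordinate, then $|\gamma^\sharp(s)|$ is at most twice the supremum of $|\gamma|$ within three cells of $s$. If $\gamma$ depends on the second coordinate, then
\[
 \gamma^\sharp(s)\ll N_{m'}^{-1}\sum_I\sup_I|\gamma|\le N_{m'}^{-1/2}\|\gamma\|_{m'}.
\]
In either case $[\gamma^\sharp]_{m'}\ll\sqrt M$.

Finally consider $U_B(\gamma)$, where $B$ is active of stage $i$. Expand the products in \eqref{eq:U} and pass to adjoints. Each of the $O(M)$ packets $B'$ involved has some stage $r<i$, and contributes at most $2^{i-r}$ terms $\pm e_{B'}(\gamma')$. By \eqref{eq:norms}, each $\gamma'$ satisfies $[\gamma']_{m''}\le M^{O(i-r)}$ for some $m''$ between the level of $B'$ and $M$. Indeed, $m''$ is the level of the last adjoint applied, or $m$ if there is none.

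We apply this expansion and \eqref{eq:step} alternately. When the stage drops from $i$ to $r$, the number of terms and their norms are multiplied by $M^{O(i-r)}$. The initial stage is at most $\sqrt M$, so the process ends with a total factor $M^{O(\sqrt M)}$. None of the operators applied to $\gamma$ depends on the chosen points.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $j_0+k_0=M\ge m_0$, and let $\cB$ be the set of packets with $j\le j_0$ and $k\le k_0$. It has $O(M^2)$ elements. Divide $S_{j_0}$ and $S_{k_0}$ into $4^M$ equal half-open parts. A \emph{grid point} is a pair of left endpoints of parts. A \emph{grid rectangle} is a rectangle whose sides are unions of parts.

Let $x$ be a grid point, so that $X\asymp4^M$. Put
\[
 Q_x=(0,x_1]\times(0,x_2],\qquad \varphi_l(t)=\sqrt{\max(1-t/x_l,0)}.
\]
Only the blocks of packets in $\cB$ meet $Q_x$. Define
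\[
 \xi_{k,i}=(P_{i^2}\sigma_{i^2-k})(\varphi_1),\qquad
 \eta_{j,i}=(P_{i^2}\sigma_{i^2-j})(\varphi_2).
\]
For $B=(j,k,\iota)\in\cB$ of stage $i$, put
\[
 f_{B,1}=\varphi_1-\xi_{k,i+1}\ \text{ on }S_j,\qquad
 f_{B,2}=\varphi_2-\eta_{j,i+1}\ \text{ on }S_k.
\]

By \eqref{eq:y} and \eqref{eq:U},
\begin{equation}\label{eq:S}
 \sum_{B\in\cB}y_B=\sum_{B\in\cB}\mathcal S_Be_B,
\end{equation}
where $\mathcal S_B$ is a sum of $\lesssim1$ operators $\pm T_1\otimes T_2$. Each $T_l$ is the identity, a product of operators $P$, or an operator sending every $\delta_s$ to one fixed probability measure. All of these are monotone, and none depends on the chosen points.

For monotone $T,T'$, the function $(a,b)\mapsto(T\delta_a*T'\delta_b)((0,x_l])$ is nonincreasing in each variable. So
\begin{equation}\label{eq:forms}
 (\mathcal S_Be_B*\mathcal S_{B'}e_{B'})(Q_x)=\sum\pm\cH(e_B,e_{B'}),
\end{equation}
with $\lesssim1$ monotone forms $\cH$.

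For every pair $(j_0,k_0)$ and every grid point $x$, we impose the following tests of height $M$.
\begin{enumerate}
\item[(a)] The tests \eqref{eq:t2} for the terms that Lemma \ref{lem:expand} gives for $U_B(\ind_Q^\sharp)$. Here $B$ lies in $S_{j_0}\times S_{k_0}$ and $Q$ is a grid rectangle.
\item[(b)] The tests \eqref{eq:t2} for the terms that Lemma \ref{lem:expand} gives for $U_B(\varphi_\iota-P^*\varphi_\iota)$. Here $B\in\cB$ has type $\iota$, and $P$ is taken at the level of $B$.
\item[(c)] The test \eqref{eq:t3} for $z_B(f_{B,1}\otimes f_{B,2})$, for each $B\in\cB$.
\item[(d)] For each form in \eqref{eq:forms} with $B'=B$, the test \eqref{eq:t4} for $z_B$. For each form with $B'$ earlier than $B$, the test \eqref{eq:t1} for $z_B$ and $g(a)=\cH(\delta_a,e_{B'})$.
\end{enumerate}
All these tests concern packets in $\cB$. A given packet belongs to $\cB$ for at most $M$ pairs $(j_0,k_0)$ with sum $M$. It therefore receives $2^{O(M)}$ tests of height $M$, and all its tests are known when its turn comes.

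By Lemma \ref{lem:regular} and Proposition \ref{prop:choice}, we can choose the measures $\mu_B$ successively, so that all the tests hold and the two packets of each block use disjoint sets. Let $A\subseteq\OK^+$ be the set of all chosen points, and put $y=\sum_By_B$.

\begin{lemma}\label{lem:beta}
For $B\in\cB$, one has $\|\beta_B\|\lesssim n_B^{-1/2}$.
\end{lemma}

\begin{proof}
It suffices to treat the case where $B$ lies in $S_{j_0}\times S_{k_0}$. For grid rectangles, the bound follows from \eqref{eq:sharp}, \eqref{eq:beta0}, Lemma \ref{lem:expand} and the tests (a). Any rectangle in the block lies between grid rectangles $Q^-\subseteq Q^+$, the first possibly empty, with $\cC\rho_B(Q^+\setminus Q^-)\ll1/n_B$. The general case follows, since $\cR\rho_B$ and $\cC\rho_B$ are positive measures.
\end{proof}

\begin{lemma}\label{lem:first}
For each grid point, $y(\varphi_1\otimes\varphi_2)\lesssim X^{-1/4}$.
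\end{lemma}

\begin{proof}
Let $j\le j_0$, and divide $S_j$ into $r$ equal intervals $J$. Then
\begin{equation}\label{eq:osc}
 \sum_J(\osc_J\varphi_1)^2\ll\Big(\frac{4^j}{x_1}\Big)^2\frac{\log2r}{r}.
\end{equation}
For $j\le j_0-2$ this holds because $\varphi_1'\ll1/x_1$ on $S_j$. Otherwise $4^j\asymp x_1$, and the oscillation on the $l$th interval, counted leftwards from $x_1$, is $O((rl)^{-1/2})$. The same estimate holds for $\varphi_2$.

We also have $0\le1-\varphi_l(t)\le t/x_l$. For $B\in\cB$ of level $m$ and stage $i$, we have $(i+1)^2-m\le2i+1$. Together with \eqref{eq:osc}, this gives
\[
 \omega(f_{B,1})\lesssim4^j/x_1,\qquad \omega(f_{B,2})\lesssim4^k/x_2.
\]
Apply the test (c) to $z_B$, Lemma \ref{lem:beta} and integration by parts to $\beta_B$, and \eqref{eq:Psigma} to $d_B$. We obtain
\begin{equation}\label{eq:mixed}
 e_B(f_{B,1}\otimes f_{B,2})\lesssim n_B^{-1/2}\omega(f_{B,1})\omega(f_{B,2})\lesssim2^{3m/2}/X.
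\end{equation}

Now fix a column $j$, and put $\varepsilon_i=U_i(\varphi_1-P_{i^2}^*\varphi_1)$. By \eqref{eq:rec}, $U_{i+1}(\varphi_1)=\varepsilon_i+s_i(\varphi_1)$. So the last terms of \eqref{eq:y}, for the packets of type $1$ in this column, contribute
\[
 -\sum_i\eta_{j,i}\big(U_i(\varphi_1)-\varepsilon_i\big)
 =-\sum_i\eta_{j,i+1}s_i(\varphi_1)+\sum_i(\eta_{j,i}-\eta_{j,i+1})\varepsilon_i
\]
to $y(\varphi_1\otimes\varphi_2)$. Only packets in $\cB$ give nonzero terms. There is a similar identity for each row.

Add the first sums on the right, over all columns and rows, to $\sum_Be_B(\varphi_1\otimes\varphi_2)$. Since each $e_B$ has total mass zero, the result is
\[
 \sum_{B\in\cB}e_B(f_{B,1}\otimes f_{B,2}).
\]

In the second sums, put $m=i^2$ and $k=m-j$. By \eqref{eq:osc},
\[
 [\varphi_1-P_m^*\varphi_1]_m\lesssim2^{-m/2}4^j/x_1.
\]
Lemma \ref{lem:expand} and the tests (b) give the same bound for $\varepsilon_i$. Moreover $\eta_{j,i}-\eta_{j,i+1}\lesssim4^k/x_2$. So these terms are $\lesssim2^{3m/2}/X$, as in \eqref{eq:mixed}.

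There are $O(M^2)$ terms in all, and $2^m\ll X^{1/2}$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:second}
For each grid point, $(y*y)(Q_x)\lesssim X^{1/4}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:S}, \eqref{eq:forms} and the symmetry of convolution. It is enough to prove that $\cH(e_B,e_{B'})\lesssim n_B^{1/2}$ when $B'$ is equal to or earlier than $B$. In this case $n_{B'}\le n_B$. By \eqref{eq:mono}, \eqref{eq:crude} and Lemma \ref{lem:beta},
\[
 |\cH(\beta_B+d_B,e_{B'})|\le\|\beta_B\|\,|e_{B'}|+|d_B|\,\|e_{B'}\|\lesssim n_B^{1/2}.
\]

If $B'\ne B$, then $|\cH(\delta_a,e_{B'})|\le\|e_{B'}\|\lesssim1$. So the test (d) gives $\cH(z_B,e_{B'})\lesssim n_B^{1/2}$. If $B'=B$, then the test (d) bounds $\cH(z_B,z_B)$, while $\cH(z_B,\beta_B+d_B)$ is estimated as in the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We now regard $m_0$ as a constant. Let
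\[
 \lambda=\sum_{j,k\in\mathbb Z}2^{j+k}\sigma_j\otimes\sigma_k.
\]
Its density is $1/(4\tau\sqrt{a_1a_2})$, so
\[
 (\lambda*\lambda)(Q_x)=\Big(\frac{\pi}{4\tau}\Big)^2X=cX,\qquad
 (\lambda*\delta_a)(Q_x)=\frac{\sqrt X}{\tau}\varphi_1(a_1)\varphi_2(a_2).
\]
The counting measure of $A$ is $\lambda+y^0+y$, where
\[
 y^0=\sum_Bn_B\,\sigma_j\otimes\sigma_k-\lambda.
\]
Therefore
\begin{equation}\label{eq:final}
 R_A(x)-cX=\frac{2\sqrt X}{\tau}(y^0+y)(\varphi_1\otimes\varphi_2)+\big((y^0+y)*(y^0+y)\big)(Q_x).
\end{equation}

Let $x$ be a grid point. The measure $y^0$ is supported on the blocks of level at most $m_0+1$, so its total variation on $Q_x$ is $O(M)$. By the choice of $n_B$, its mass on the blocks with $j\le j'$ and $k\le k'$ is zero if $j'+k'\ge m_0$. Otherwise this mass is $-2^{j'+k'+2}$. Also $\sigma_j(\varphi_l)-\sigma_{j+1}(\varphi_l)\ll4^j/x_l$. Summation by parts gives
\[
 y^0(\varphi_1\otimes\varphi_2)\ll\frac1X
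 \sum_{\substack{j'\le j_0,\ k'\le k_0\\ j'+k'<m_0}}8^{j'+k'}\ll\frac MX.
\]
Next, $(y^0*y^0)(Q_x)\ll M^2$. By \eqref{eq:crude} and \eqref{eq:S}, we have $\|\sum_{B\in\cB}y_B\|\lesssim1$, and so $(y^0*y)(Q_x)\lesssim1$.

Insert these bounds and Lemmas \ref{lem:first} and \ref{lem:second} into \eqref{eq:final}. Since $M\asymp\log X$, this proves \eqref{eq:main} at all grid points.

Every $x$ with $X$ large lies, coordinatewise, between two grid points whose products of coordinates are $X+O(1)$. As $R_A$ is nondecreasing in each coordinate, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Suppose that the upper limit is zero, and put $E(x)=R_A(x)-cX$. Since $R_A$ is monotone, $E$ is bounded wherever $X$ is bounded. Fix $0<\varepsilon<1$, let $Y$ be large in terms of $\varepsilon$ and $A$, and set
\[
 n=Y^{d/2},\qquad \Delta=\varepsilon\sqrt n\,(\log n)^{(d-1)/2}.
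\]
Then $E(Yx)\ll\Delta(1+X)$ for all $x$. In this section, implied constants depend only on $c$ and $d$.

For $s\in\mathbb C^d$ with all $\operatorname{Re}s_l>0$, put
\[
 f(s)=\sum_{a\in A}e^{-s\cdot a/Y},\qquad g(s)=\sqrt c\,n\prod_ls_l^{-1/2}.
\]
Then $f^2=g^2+H$, where
\[
 H(s)=s_1\cdots s_d\int_{(0,\infty)^d}E(Yx)e^{-s\cdot x}\,dx.
\]
Write $\partial=\partial_1\cdots\partial_d$, $\ind=(1,\ldots,1)$ and $w(t)=\prod(1+|t_l|)$. Let $H^*(s)$ be the maximum of $|H|$ on the polydisc of radius $1/4$ about $s$.

Plancherel's theorem gives $\int|H(\sigma+\mathrm it)|^2w(t)^{-2}dt\ll\Delta^2$, uniformly for $\sigma\in[1/2,3/2]^d$. By the mean value inequality for holomorphic functions,
\begin{equation}\label{eq:planch}
 \int_{\R^d}\frac{H^*(\ind+\mathrm it)^2}{w(t)^2}\,dt\ll\Delta^2.
\end{equation}
Also $H^*(2\cdot\ind)\ll\Delta$.

\begin{lemma}\label{lem:sqrt}
If all $\operatorname{Re}s_l\ge1$ and $r\in\{1,2\}$, then
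\[
 |\partial^rf(s)|=|\partial^rg(s)|+O\big(H^*(s)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
On the polydisc, $|g|\asymp|g(s)|$. If $H^*(s)\le\frac12\min|g|^2$, then $f=\pm g(1+H/g^2)^{1/2}$ there, with a constant sign. Hence $f\mp g\ll H^*(s)^{1/2}$. Otherwise $f$ and $g$ are both $O(H^*(s)^{1/2})$ there. In either case Cauchy's estimates give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $c_a=\prod_l(a_l/Y)e^{-a_l/Y}>0$. By Lemma \ref{lem:sqrt},
\[
 \sum_{a\in A}c_a^2=\partial^2f(2\cdot\ind)\gg n.
\]
Let $\Pi=\prod[-T_l,T_l]$ with all $T_l\ge1$, and let $T=T_1\cdots T_d$. The function $\prod\max(1-|t_l|/T_l,0)$ has a nonnegative Fourier transform. Keeping only the diagonal terms, we get
\[
 \int_\Pi|\partial f(\ind+\mathrm it)|^2dt\ge T\sum_{a\in A}c_a^2\gg Tn.
\]
On the other hand, $\int_{\R^d}|\partial g(\ind+\mathrm it)|^2dt\ll n^2$.

Choose a power of two $T$ with $C_1n\le T<2C_1n$, where $C_1=C_1(c,d)$ is large. Lemma \ref{lem:sqrt} gives $\int_\Pi H^*(\ind+\mathrm it)\,dt\gg n^2$. Since $\int_\Pi w\ll T^2\ll n^2$, the Cauchy--Schwarz inequality yields
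\begin{equation}\label{eq:box}
 \int_\Pi\frac{H^*(\ind+\mathrm it)^2}{w(t)}\,dt\gg n^2.
\end{equation}

There are $\gg(\log n)^{d-1}$ boxes $\Pi$ for which the $T_l\ge1$ are powers of two with product $T$. If a point $t$ lies in one of them, then $w(t)\le2^dT$, and the number that contain $t$ is
\[
 \ll\big(1+\log(2^dT/w(t))\big)^{d-1}\ll T/w(t).
\]
Sum \eqref{eq:box} over these boxes and use \eqref{eq:planch}. This gives
\[
 n^2(\log n)^{d-1}\ll T\Delta^2\ll\varepsilon^2n^2(\log n)^{d-1},
\]
which is false for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} A. G. M. Ahmed and P. Wonka, \emph{Optimizing dyadic nets}, ACM Trans. Graph. \textbf{40} (2021), no. 4.

\bibitem{DP} L.-X. Dai and H. Pan, \emph{Inverse Erd\H{o}s--Fuchs theorem for $k$-fold sumsets}, arXiv:1209.3233.

\bibitem{EF} P. Erd\H{o}s and W. H. J. Fuchs, \emph{On a problem of additive number theory}, J. London Math. Soc. \textbf{31} (1956), 67--73.

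\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{On the Erd\H{o}s--Fuchs theorems}, A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 331--338.

\bibitem{Ow} A. B. Owen, \emph{Monte Carlo variance of scrambled net quadrature}, SIAM J. Numer. Anal. \textbf{34} (1997), 1884--1910.

\bibitem{Ro} K. F. Roth, \emph{On irregularities of distribution}, Mathematika \textbf{1} (1954), 73--79.

\bibitem{Ru} I. Z. Ruzsa, \emph{A converse to a theorem of Erd\H{o}s and Fuchs}, J. Number Theory \textbf{62} (1997), 397--402.

\bibitem{S62} W. Schaal, \emph{\"Ubertragung des Kreisproblems auf reell-quadratische Zahlk\"orper}, Math. Ann. \textbf{145} (1962), 273--284.

\bibitem{S77} W. Schaal, \emph{Der Satz von Erd\H{o}s und Fuchs in reell-quadratischen Zahlk\"orpern}, Acta Arith. \textbf{32} (1977), 147--156.

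\bibitem{Sk} M. M. Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no. 3, 200--230.

\bibitem{Ya} X.-H. Yan, \emph{The optimal exponent in the Erd\H{o}s--Fuchs theorem for $k$-fold sums}, arXiv:2611.30890.

\bibitem{YZ} Q.-H. Yang and L. Zhao, \emph{A converse to the Erd\H{o}s--Fuchs theorem}, arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
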